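\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\gap}{\vspace{.15in}}
\begin{document}
\title{Cocompact Bicombable Spaces Have Boundaries with Nonzero Top Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a normed space two points may be joined by many geodesics, but the straight
segments form a preferred family along which the metric is convex. Bicombings
describe this situation for a general metric space $X$. A {\it bicombing}
$\sigma$ selects, for all $x,y\in X$, a constant speed geodesic
$\sigma_{xy}:[0,1]\ra X$ from $x$ to $y$. It is {\it conical} if
$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y'),$$
and {\it consistent} if subsegments of selected geodesics are again selected.
CAT(0) spaces, Busemann spaces and the injective hulls of hyperbolic groups
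have consistent conical bicombings. Descombes and Lang \cite{DL} associated to
such a bicombing a boundary $\partial_\sigma X$, which generalizes the visual
boundary of a CAT(0) space.

The boundary may see very little of the space. For a half line it is a point,
and for a half plane it is an arc. This does not happen for a proper CAT(0)
space with a cocompact group of isometries. In that case the boundary is finite
dimensional \cite{S}, its top reduced \v{C}ech cohomology is nonzero
\cite{GO}, and the space is {\it almost geodesically complete}: the rays
issuing from any point are $C$-dense, for a fixed $C$ (\cite{O}, \cite{GO}).

For bicombings there is a new difficulty. The isometries need not preserve
$\sigma$, and then they need not act on $\partial_\sigma X$. Danielski
\cite{D} extended the last two results to consistent conical bicombings under
two extra hypotheses, namely that $X$ is finite dimensional and that
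$\partial_\sigma X$ has at least two points. He left the following question
open (\cite{D}, section 9).
\gap

{\it Can a proper space with a consistent conical bicombing and a cocompact
group of isometries have a boundary consisting of exactly one point?}
\gap

We show that it cannot, and we remove both hypotheses. No group is needed
either. Call $X$ {\it quasi-homogeneous} if every point can be carried to a
fixed base point by a quasi-isometry of $X$, with constants independent of the
point. Cocompact spaces are quasi-homogeneous, and so is every space
quasi-isometric to a cocompact space or to a finitely generated group. All
cohomology below has integer coefficients.
\gap

{\bf Theorem A.} {\it Let $X$ be a noncompact, proper, quasi-homogeneous metric
space with a consistent conical bicombing $\sigma$. Then $\partial_\sigma X$
has finite covering dimension $m$, and its reduced \v{C}ech cohomology in
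degree $m$ is nonzero. In particular $\partial_\sigma X$ is not a point.
Moreover, every nonempty open subset of $\partial_\sigma X$ has dimension $m$.}
\gap

For the density of rays, neither convexity nor consistency is required. By a
{\it $\sigma$-ray from $p$} we mean a locally uniform limit of geodesics
$\sigma_{px_i}$, parametrized by arc length, with $d(p,x_i)\ra\infty$. If
$\sigma$ is continuous and consistent, these are just the rays from $p$ whose
initial segments are selected by $\sigma$.
\gap

{\bf Theorem B.} {\it Let $X$ be a noncompact, proper, quasi-homogeneous metric
space. There is a constant $C$ with the following property. For every
continuous bicombing $\sigma$ on $X$ and all $p,q\in X$, some $\sigma$-ray from
$p$ passes within distance $C$ of $q$.}
\gap

Both theorems come from topological statements, whose terminology is explained
in section 1. We write $H^*_c$ for singular cohomology with compact supports.
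\gap

{\bf Proposition A.} {\it Let $X$ be a proper, uniformly contractible,
quasi-homogeneous metric space. Then there is an integer $n=n(X)$ such that
$H^n_c(X)\neq 0$ and $H^k_c(X)=0$ for all $k>n$.}
\gap

{\bf Proposition B.} {\it Let $X$ be a noncompact space as in Proposition A,
and let $X\cup Z$ be a controlled $\cal Z$-compactification of $X$. Then the
reduced \v{C}ech cohomology of $Z$ in degree $n(X)-1$ is nonzero, and every
nonempty open subset of $Z$ has covering dimension $n(X)-1$.}
\gap

{\bf Deduction of Theorem A from Propositions A and B.}
A conical bicombing is continuous, so it contracts each ball within itself.
Thus $X$ is uniformly contractible.

Fix $p\in X$. For $x\in X$ let $\rho_x:[0,\infty)\ra X$ run along
$\sigma_{px}$ at unit speed and then stop. The space
$\ov X=X\cup\partial_\sigma X$ can be identified with the set of all the
$\rho_x$ and all the $\sigma$-rays from $p$, with the topology of locally
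uniform convergence. It is a compact metrizable absolute retract (see
\cite{DL}, Theorem 1.4 and section 5). Stopping every path at time $1/t$
defines a homotopy $H_t$ that moves $\ov X$ instantly into $X$.

Finally, if $t\leq d(p,y)\leq d(p,x)$, the conical inequality gives
$$d(\rho_x(t),\rho_y(t))\leq 2t\,\frac{d(x,y)}{d(p,x)}.$$
Hence $\ov X$ is a controlled $\cal Z$-compactification. Proposition B now
gives the theorem, with $m=n(X)-1$. \hfill$\Box$
\gap

Geodesics in a proper uniquely geodesic space depend continuously on their
endpoints (\cite{BH}, I.3.13), and every injective metric space has a conical
bicombing (\cite{L}, Proposition 3.8). So Theorem B has the following
consequence, with no restriction on the dimension.
\gap

{\bf Corollary A.} {\it A noncompact, proper, quasi-homogeneous metric space
that is uniquely geodesic or injective is almost geodesically complete. In
particular, this holds for every proper CAT(0) space quasi-isometric to an
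infinite finitely generated group.}
\gap

The number $n(X)$ is a quasi-isometry invariant, by Lemma 1.2 below. Since
$m=n(X)-1$, we also obtain the following.
\gap

{\bf Corollary B.} {\it In Theorem A the dimension of $\partial_\sigma X$ does
not depend on $\sigma$, and is the same for quasi-isometric spaces.}
\gap

Several of our arguments adapt earlier ones. For contractible locally finite
complexes with a cocompact simplicial action, the nonvanishing in
Proposition A is due to Ontaneda \cite{O}, as is the idea of finding rays by
trying to push $X$ off the support of a cohomology class. Our proof of
Proposition A is modelled on the classical one for groups of type FP
(\cite{Br}, VIII.6). It is carried out with controlled chain complexes, in the
manner of Kapovich and Kleiner \cite{KK}, and closely related statements on
coarse cohomological dimension appear in the work of Margolis \cite{Ma}.
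Proposition B is a version without a group of the formula of Bestvina and Mess
(\cite{BM}, \cite{Be}). Its first step, that $Z$ is finite dimensional, is the
argument of Swenson \cite{S} and of Guilbault and Moran \cite{GM}.

Section 1 contains the definitions and two lemmas on chain maps. Sections 2, 3
and 4 treat Proposition A, Theorem B and Proposition B, respectively.
\vspace{.3in}

{\bf 1. Definitions and Two Lemmas.}
\gap

We write $B(x,r)$ for the closed ball, and $N_r(A)$ for the union of the balls
$B(a,r)$, $a\in A$. A metric space $X$ is {\it proper} if its closed balls are
compact. It is {\it uniformly contractible} if for each $r$ there is an $r'$
such that every $B(x,r)$ is null-homotopic in $B(x,r')$.

A {\it $\lambda$-quasi-isometry} ($\lambda\geq 1$) is a map $f:X\ra X'$,
together with a map $\bar f:X'\ra X$, such that both send points at distance
$d$ to points at distance at most $\lambda d+\lambda$, and both compositions
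move points by at most $\lambda$. These conditions imply
$$d(x,y)\leq\lambda\, d(f(x),f(y))+3\lambda. \eqno(1)$$
So $X$ is quasi-homogeneous if there are $\lambda$ and $x_0\in X$ such that for
each $x\in X$ some $\lambda$-quasi-isometry $f:X\ra X$ has $f(x)=x_0$.

A {\it controlled $\cal Z$-compactification} of a proper space $X$ is a compact
metrizable absolute retract $\ov X$, containing $X$ as an open subset with
complement $Z$, such that:
\begin{itemize}
\item[(i)] there is a homotopy $H_t:\ov X\ra\ov X$, $t\in[0,1]$, with $H_0$ the
identity and $H_t(\ov X)\subset X$ for $t>0$;
\item[(ii)] if $x_i,y_i\in X$, $x_i\ra\xi\in Z$ and $d(x_i,y_i)$ is bounded,
then $y_i\ra\xi$.
\end{itemize}

We will use free abelian groups with a basis in which each basis element has a
{\it position} in $X$. A homomorphism $u$ between two such groups is {\it
$r$-local} if, for each basis element $e$, all basis elements occurring in
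$u(e)$ have positions within $r$ of the position of $e$. A graded homomorphism
is {\it local} if in each degree it is $r$-local for some $r$, which may depend
on the degree.

A {\it complex over $X$} is a chain complex $E$ of such groups, in degrees
$\geq 0$, with local boundary $\partial$, and with an augmentation that sends
each basis element of $E_0$ to 1. Chain maps are always required to preserve
the augmentation. The {\it support} $\supp c$ of a cochain $c$ is the set of
positions of the basis elements on which $c$ is nonzero. We write $cu$ for
$c\circ u$, so that $\delta c=c\partial$.

The main example is the complex $S=S(X)$ generated by the {\it small} singular
simplices, those whose image has diameter at most 1. The position of a simplex
is its first vertex. By subdivision, the small simplices lying in a subset of
$X$ compute the homology and cohomology of that subset, and likewise for pairs.
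Therefore, for $X$ proper, $H^*_c(X)$ is the cohomology of the cochains on $S$
with bounded support.
\gap

{\bf 1.1. Lemma.} {\it Let $X$ be uniformly contractible and let $E$ be a
complex over $X$. There is a local chain map $E\ra S$, and any two local chain
maps $E\ra S$ are joined by a local chain homotopy. In each degree, the
resulting constants depend only on $X$ and on the constants of $\partial$ and
of the given maps.}
\gap

{\bf Proof.} For each $r$ there is an $r'$ such that any reduced cycle of $S$
with positions in a ball $B(x,r)$ bounds a chain with positions in $B(x,r')$.

Send a basis element of $E_0$ to the 0-simplex at its position. If $u$ is
defined below the degree of $e$, then $u(\partial e)$ is a reduced cycle at
bounded distance from $e$, and we take for $u(e)$ a filling as above. Given two
local chain maps $u,v$, define $h(e)$ inductively in the same way, as a filling
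of the reduced cycle $u(e)-v(e)-h(\partial e)$. \hfill$\Box$
\gap

{\bf 1.2. Lemma.} {\it Let $f:X\ra X'$ be a $\lambda$-quasi-isometry of proper
uniformly contractible spaces. There are chain maps $f_\#:S(X)\ra S(X')$ and
$\bar f_\#:S(X')\ra S(X)$, and a local chain homotopy $h$ on $S(X)$, such that:
\begin{itemize}
\item[(a)] if a $k$-cochain $c$ has support in $B(f(x),r)$, then $cf_\#$ has
support in $B(x,r')$;
\item[(b)] if a $k$-cochain $c$ has support in $B(x,r)$, then $c\bar f_\#$ has
support in $B(f(x),r')$;
\item[(c)] $1-\bar f_\#f_\#=\partial h+h\partial$;
\item[(d)] $f_\#$ induces an isomorphism $H^*_c(X')\ra H^*_c(X)$.
\end{itemize}
For given $X$, $X'$ and $\lambda$, the radius $r'$ depends only on $k$ and $r$,
and the constants of $h$ depend only on the degree.}
\gap

{\bf Proof.} Regard $S(X)$ as a complex over $X'$ by applying $f$ to the
positions. Its boundary is then $2\lambda$-local. Lemma 1.1 gives $f_\#$, with
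constants independent of $f$, and in the same way it gives $\bar f_\#$.
Statements (a) and (b) follow from the inequalities defining a quasi-isometry.

Both compositions of $f_\#$ and $\bar f_\#$ are local, with constants
independent of $f$. So Lemma 1.1 joins each of them to the identity by a local
homotopy. This gives (c). It also gives (d), since all these maps preserve
boundedness of supports. \hfill$\Box$
\vspace{.3in}

{\bf 2. Proof of Proposition A.}
\gap

We prove the following more precise statement, which is the one used in
sections 3 and 4.
\gap

{\bf 2.1. Proposition.} {\it Let $X$ be proper, uniformly contractible and
quasi-homogeneous. There is an integer $n\geq 0$ with the following properties.
\begin{itemize}
\item[(a)] For each $k>n$ there is an $r$ such that every $k$-cocycle $c$ on
$S$ can be written as $c=\delta b$, with $\supp b\subset N_r(\supp c)$.
\item[(b)] There is a $C$ such that, for every $q\in X$, the map
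$$H^n(X,X\setminus B(q,C))\ra H^n_c(X)$$
is nonzero.
\end{itemize}}

{\bf Proof.} The plan is as follows. Although $X$ may be infinite dimensional,
its small simplices map to a finite dimensional complex. We compress this map
into a skeleton of the least possible dimension $n$. Each $n$-simplex then
defines a cocycle on $X$ with bounded support. If all of these were
coboundaries, quasi-homogeneity would bound the size of their primitives, and
the primitives would compress the map once more.

Let $\lambda$ and $x_0$ be given by quasi-homogeneity, and put $a=4\lambda$.
Let $Y\subset X$ be a maximal set whose points are at mutual distance greater
than $a$. Choose a map $y:X\ra Y$ that moves points by at most $a$.

Take $x\in X$ and a $\lambda$-quasi-isometry $f$ with $f(x)=x_0$. By (1), $f$
sends the points of $Y\cap B(x,r)$ to points of the compact ball
$B(x_0,\lambda r+\lambda)$ at mutual distance greater than 1. Hence
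$$\sup_{x\in X}\ \#\big(Y\cap B(x,r)\big)<\infty\qquad\mbox{for every } r.
\eqno(2)$$

Let $P$ be the simplicial complex whose simplices are the subsets of $Y$ of
diameter at most $2a+1$. By (2) it is finite dimensional. Orient each simplex
and give it one of its vertices as position. The oriented chain complex $E$ of
$P$ is then a complex over $X$, with finitely many basis elements over each
bounded set.

There is a local chain map $\alpha:S\ra E$. It sends a small simplex with
vertices $s_0,\dots,s_k$ to $[y(s_0),\dots,y(s_k)]$, which is read as zero if
two entries agree. Lemma 1.1 provides a local chain map $\beta:E\ra S$.

Define $n$ to be the least integer $\geq 0$ for which there is a local chain
map $F:S\ra E$ with $F_k=0$ for all $k>n$. The map $\alpha$ shows that such an
integer exists. Fix such an $F$.

By Lemma 1.1, $1-\beta F=\partial h+h\partial$ with $h$ local. For a cocycle
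$c$ of degree $k>n$ this gives $c=\delta(ch)$, which is (a).
\gap

{\bf Claim 1.} {\it Suppose $H^k_c(X)=0$. Then for each $r$ there is an $r'$
such that, for all $x\in X$, every $k$-cocycle on $S$ with support in $B(x,r)$
is the coboundary of a cochain with support in $B(x,r')$.}
\gap

First let $x=x_0$. Write $1-\beta\alpha=\partial h+h\partial$ with $h$ local. A
cocycle $c$ with support in $B(x_0,r)$ satisfies
$$c=\delta(ch)+(c\beta)\alpha .$$
Both $ch$ and $c\beta$ have support in a ball $B(x_0,r_1)$ that does not depend
on $c$.

The $k$-cocycles on $E$ with support in $B(x_0,r_1)$ form a subgroup of a
finitely generated abelian group. Let $u_1,\dots,u_l$ generate this subgroup.
Each $u_i\alpha$ is a cocycle on $S$ with bounded support, so
$u_i\alpha=\delta b_i$ for some $b_i$ with bounded support. If
$c\beta=\sum m_iu_i$, then
$$c=\delta\Big(ch+\sum m_ib_i\Big).$$
The support of this primitive lies in a ball independent of $c$.

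For general $x$, take a $\lambda$-quasi-isometry $f$ with $f(x)=x_0$, and let
$f_\#$, $\bar f_\#$, $h$ be as in Lemma 1.2. The cocycle $c\bar f_\#$ has
support in a ball about $x_0$ whose radius depends only on $r$. By the first
case $c\bar f_\#=\delta b$, where the same is true of the support of $b$. Then
$$c=c\bar f_\#f_\#+\delta(ch)=\delta(bf_\#+ch).$$
By Lemma 1.2, the cochain $bf_\#+ch$ has support in a ball about $x$ whose
radius is independent of $x$ and $c$. So claim 1 holds.
\gap

{\bf Claim 2.} $H^n_c(X)\neq 0$.
\gap

Assume the contrary. For an $n$-simplex $\tau$ of $P$ and $s\in S_n$, let
$c_\tau(s)$ be the coefficient of $\tau$ in $F_n(s)$. Since
$F_n\partial=\partial F_{n+1}=0$, each $c_\tau$ is a cocycle. Since $F$ is
local, its support lies within a fixed distance of $\tau$.

If $n=0$, our assumption forces every $c_\tau$ to vanish. Then $F_0=0$, which
is impossible because $F$ preserves the augmentation.

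If $n\geq 1$, claim 1 gives cochains $b_\tau$ with $c_\tau=\delta b_\tau$ and
with $\supp b_\tau$ within a fixed distance of $\tau$. Define
$$u:S_{n-1}\ra E_n,\qquad u(s)=\sum_\tau b_\tau(s)\,\tau .$$
The bound on the supports shows that this sum is finite and that $u$ is local.
By construction $u\partial=F_n$. Now put
$$F'_k=F_k\ \ (k<n-1),\qquad F'_{n-1}=F_{n-1}-\partial u,\qquad
F'_k=0\ \ (k\geq n).$$
We have $F'_{n-1}\partial=\partial F_n-\partial u\partial=0$. Also $F'_{n-1}$
and $F_{n-1}$ differ by boundaries, so they have the same composition with
$\partial$ (with the augmentation, if $n=1$). Thus $F'$ is a local chain map
vanishing above degree $n-1$. This contradicts the choice of $n$, and claim 2
follows.
\gap

To obtain (b), represent a nonzero element of $H^n_c(X)$ by a cocycle $c$ with
support in some ball about $x_0$. Given $q$, take a $\lambda$-quasi-isometry
$f$ with $f(q)=x_0$. By Lemma 1.2, the cocycle $cf_\#$ represents a nonzero
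class and has support in $B(q,C)$, with $C$ independent of $q$. It therefore
vanishes on all small simplices in $X\setminus B(q,C)$. \hfill$\Box$
\vspace{.3in}

{\bf 3. Proof of Theorem B.}
\gap

We may assume that $X$ has a continuous bicombing. Then $X$ is uniformly
contractible. Let $n$ and $C$ be given by Proposition 2.1; they involve no
choice of bicombing. We show that if a ball of radius $C$ met no ray, then $X$
could be deformed off that ball, which 2.1(b) forbids.

Suppose then that $\sigma$ is a continuous bicombing and that no $\sigma$-ray
from $p$ meets $B=B(q,C)$.
\gap

{\bf Claim.} {\it There is an $L$ such that $\sigma_{px}$ misses $B$ whenever
$d(p,x)\geq L$.}
\gap

Otherwise there are points $x_i$ with $d(p,x_i)\ra\infty$ such that each
$\sigma_{px_i}$ meets $B$. In the arc length parametrization this happens at a
time at most $d(p,q)+C$. By the Arzel\`a--Ascoli theorem a subsequence
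converges to a $\sigma$-ray from $p$. This ray meets the closed set $B$,
contrary to our assumption.
\gap

Since $X$ is unbounded, the claim also shows that $p\notin B$. Choose a
continuous function $\mu:X\ra[0,1]$ that equals 0 on $B(p,L)$ and 1 outside
$B(p,L+1)$. Put
$$g_t(x)=\sigma_{px}\big(1-t+t\mu(x)\big),\qquad t\in[0,1].$$
Then $g_0$ is the identity, and each $g_t$ is the identity outside the compact
set $B(p,L+1)$. So this homotopy is proper, and $g_1$ induces the identity on
$H^n_c(X)$.

On the other hand, $g_1(X)$ misses $B$. Indeed, $g_1(x)=p$ if $d(p,x)\leq L$,
and otherwise $g_1(x)$ lies on a geodesic $\sigma_{px}$ that misses $B$. Thus
$g_1^*$ sends $H^n(X,X\setminus B)$ into $H^n(X,X)=0$. It follows that
$H^n(X,X\setminus B)\ra H^n_c(X)$ is the zero map, contradicting 2.1(b).
\hfill$\Box$
\vspace{.3in}

{\bf 4. Proof of Proposition B.}
\gap

Let $n=n(X)$. Since $X$ is path connected and noncompact, $H^0_c(X)=0$, and so
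$n\geq 1$. For $U\subset\ov X$ write $U^\circ=U\cap X$. We use $\check H^*$ for
\v{C}ech cohomology, and a tilde for reduced groups. Three facts will be
needed.
\gap

{\bf (F1)} By (i), $X$ is homotopy equivalent to $\ov X$, hence contractible.
Also, for $U$ open in $\ov X$, the inclusion $U^\circ\ra U$ is a weak homotopy
equivalence. The reason is that $H_t$ keeps any compact subset of $U$ inside
$U$ for small $t$.

{\bf (F2)} Open subsets of $\ov X$ are absolute neighborhood retracts, so their
singular and \v{C}ech cohomology agree. For $A\subset Z$ closed, continuity of
\v{C}ech cohomology gives
$$\check H^k(Z,A)=\varinjlim H^k(U,V)=\varinjlim H^k(U^\circ,V^\circ),$$
where $(U,V)$ runs over the pairs of open sets of $\ov X$ containing $(Z,A)$.

{\bf (F3)} Let $A\subset Z$ be closed, let $V\supset A$ be open in $\ov X$, and
let $r>0$. Then there is an open set $V'$ with $A\subset V'\subset V$ and
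$N_r(V'^\circ)\subset V$. For if not, there would be points $x_i\ra\xi\in A$
and $y_i\notin V$ with $d(x_i,y_i)\leq r$, against (ii).
\gap

The sets $\ov X\setminus K$, with $K\subset X$ compact, are the open
neighborhoods of $Z$. By (F1),
$$H^n(X,X\setminus K)\cong\tilde H^{n-1}(X\setminus K)\cong
\tilde H^{n-1}(\ov X\setminus K). \eqno(3)$$
In the limit, (3) identifies $H^n_c(X)$ with the reduced \v{C}ech cohomology of
$Z$ in degree $n-1$. This group is therefore nonzero, and $\dim Z\geq n-1$. The
next two claims give the opposite inequality.
\gap

{\bf Claim 1.} {\it $Z$ has finite covering dimension.}
\gap

Let $\cal U$ be the cover of $X$ by the open balls of radius $2a$ centered at
the points of $Y$, with $a$ and $Y$ as in section 2. By (2) it has finite
multiplicity $N$. Fix a metric $\bar d$ on $\ov X$ and an $\epsilon>0$.

For small $t>0$, the map $H_t$ moves points by less than $\epsilon$ in the
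metric $\bar d$. By (ii) and the compactness of $Z$, for small $t$ it is also
true that every member of $\cal U$ meeting $H_t(Z)$ has $\bar d$-diameter less
than $\epsilon$. The sets $Z\cap H_t^{-1}(U)$, $U\in{\cal U}$, then form an
open cover of $Z$ of mesh at most $3\epsilon$ and multiplicity at most $N$.
Hence $\dim Z\leq N-1$.
\gap

{\bf Claim 2.} {\it $\check H^k(Z,A)=0$ for every closed $A\subset Z$ and every
$k\geq n$.}
\gap

We will represent a given class by a cocycle concentrated very near $Z$, and
then use $H_t$ to move $Z$ away from that cocycle.

Let $\gamma\in\check H^k(Z,A)$. By (F2), $\gamma$ is represented, for some open
pair $(U,V)$, by a cocycle $c$ defined on the small simplices in $U^\circ$ and
vanishing on those in $V^\circ$. Let $r$ be the constant of 2.1(a) in degree
$k+1$. Make the following choices, in this order.
\begin{itemize}
\item An open set $V'$ with $A\subset V'\subset V$ and
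$N_{r+1}(V'^\circ)\subset V$, by (F3).
\item A time $t>0$ such that $H_s(Z)\subset U$ and $H_s(A)\subset V'$ for all
$s\leq t$.
\item A bounded open set $O\subset U^\circ$ containing the compact set
$H_t(Z)$.
\item An open set $U'$ with $Z\subset U'\subset U$ and
$N_{r+1}(U'^\circ)\cap O=\emptyset$. This exists by (F3), since the closure of
$O$ is a compact subset of $X$.
\end{itemize}

Let $c_1$ be the cochain on $S$ that equals $c$ on the simplices lying in
$U'^\circ$ and is zero on all others. Suppose that $\delta c_1$ is nonzero on a
small simplex. Then this simplex has a face in $U'^\circ$. It does not lie in
$U'^\circ$, because $c$ is a cocycle, and it does not lie in $V^\circ$, because
$c$ vanishes there. So 2.1(a) gives $\delta c_1=\delta b$ with
$$\supp b\ \subset\ N_{r+1}(U'^\circ)\ \cap\ N_{r+1}(X\setminus U')\ \cap\
N_{r+1}(X\setminus V).$$

The first and third sets on the right show that $b$ vanishes on the simplices
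lying in $O$ and on those lying in $V'^\circ$. The same is true of $c_1$.
Therefore the cocycle $c_1-b$ defines a class
$$\gamma'\in H^k(U^\circ,V'^\circ)=H^k(U,V')$$
whose restriction to $(O,O\cap V')$ is zero.

The second set on the right is bounded, because $X\setminus U'$ is compact.
Hence there is a neighborhood $U''\subset U'$ of $Z$ such that $c_1-b=c$ on the
simplices lying in $U''^\circ$. So $\gamma'$ restricts to $\gamma$ on $(Z,A)$.

But the inclusion $(Z,A)\ra(U,V')$ is homotopic, as a map of pairs, to $H_t$,
and $H_t$ factors through $(O,O\cap V')$. We conclude that $\gamma=0$, as
claimed.
\gap

By Alexandroff's theorem \cite{HW}, the dimension of a finite dimensional
compact metrizable space $Z$ is the largest $k$ such that
$\check H^k(Z,A)\neq 0$ for some closed $A$. Claims 1 and 2 thus show that
$\dim Z=n-1$.
\gap

{\bf Claim 3.} {\it Every nonempty open subset $W$ of $Z$ has dimension $n-1$.}
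\gap

We may assume that $A=Z\setminus W$ is nonempty. Push $A$ into $X$ by the
homotopy $H$, and then contract $H_1(A)$ in $X$. The image $T$ of this
null-homotopy is compact, and $T\cap Z=A$. Applying (F3) to a point of $W$, we
find a ball $B=B(q,C)$ that misses $T$, where $C$ is the constant of 2.1(b).

By 2.1(b) and (3), some class in $\tilde H^{n-1}(\ov X\setminus B)$ has nonzero
restriction to $Z$. Its restriction to $A$ is zero, since $A$ is null-homotopic
in $\ov X\setminus B$. The exact sequence of the pair now gives
$\check H^{n-1}(Z,A)\neq 0$. This group is the \v{C}ech cohomology of $W$ with
compact supports, so $\dim W\geq n-1$. As $W\subset Z$, equality holds.
Claim 3 and Proposition B follow. \hfill$\Box$

\end{document}
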